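\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dup}{\textup{d}}
\newcommand{\iup}{\textup{i}}
\newcommand{\Int}{\int\limits}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\la}{\lambda}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\title[Dixon--Anderson integrals for simple Lie algebras]
{Quantum shuffles, Selberg integrals and a Dixon--Anderson
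integral for every simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate a Dixon--Anderson integral for every simple Lie algebra $\g$
and every coupling constant $\gamma=1/p$ with $p=2,3,\dots$.
The integral has any number of marked points, each carrying an arbitrary
weight of $\g$, and its value involves an explicit product of gamma
functions over the positive roots.
The chain of integration comes from the top degree of the small
quantum group.
Two marked points give a $\g$ Selberg integral in which all the exponents
at both end points are free. We also obtain a $\g$ analogue of the Morris
constant term identity.
\end{abstract}

\maketitle

\section{Introduction}

Euler's beta integral has two classical extensions to many variables.
The first is Selberg's integral \cite{Selberg44}
\begin{multline}\label{Selberg}
\Int_{0<t_1<\dots<t_k<1}\,\prod_{i=1}^k t_i^{a-1}(1-t_i)^{b-1}
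\prod_{i<j}\abs{t_i-t_j}^{2\gamma}\,\dup t \\
=\prod_{j=1}^k\frac{\Gamma(a+(j-1)\gamma)\Gamma(b+(j-1)\gamma)\Gamma(j\gamma)}
{\Gamma(a+b+(k+j-2)\gamma)\Gamma(\gamma)}.
\end{multline}
In the second, due to Dixon \cite{Dixon05} and Anderson \cite{Anderson91},
the coupling constant is $\gamma=1/2$, but $0$ and $1$ are replaced by any
number of marked points:
\begin{multline}\label{DA}
\Int_{z_1<t_1<z_2<\dots<t_{n-1}<z_n}\,
\prod_{i,l}\abs{t_i-z_l}^{a_l-1}\prod_{i<j}\abs{t_i-t_j}\,\dup t \\
=\frac{\Gamma(a_1)\cdots\Gamma(a_n)}{\Gamma(a_1+\dots+a_n)}
\prod_{j<l}(z_l-z_j)^{a_j+a_l-1}.
\end{multline}
Forrester \cite{Forrester09} extended \eqref{DA} to $\gamma=1/p$ by placing
$p-1$ variables between consecutive marked points.
The history and the many uses of these formulae are surveyed in \cite{FW08}.

All of these integrals belong to the Lie algebra $\gsl_2$.
For a simple Lie algebra $\g$ of rank $r$ one attaches a simple root $a_i$ to
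each variable $t_i$ and a weight $\la_l$ to each marked point $z_l$,
and integrates the master function
\begin{equation}\label{master}
\Phi_{\ba}(t;z,\la)=\prod_{i,l}\abs{t_i-z_l}^{(\la_l,a_i)}
\prod_{i<j}\abs{t_i-t_j}^{(a_i,a_j)}.
\end{equation}
Here $\ba=(a_1,a_2,\dots)$, and the invariant form is scaled so that long
roots have square length $2\gamma$.
The basic problem is to find the cases in which such an integral is a product
of gamma functions.

For two marked points Mukhin and Varchenko \cite{MV00} predicted a product
whenever an associated space of singular vectors has dimension one.
Tarasov and Varchenko \cite{TV03} found such evaluations for $\gsl_3$.
Warnaar \cite{Warnaar08} derived and generalised one of them by means of
Macdonald polynomials, and went on to treat $\gsl_n$ \cite{Warnaar09}.
Further type A integrals are given in \cite{ARW21,Warnaar10}, and integrals
for the vector representations of types B, C and D in \cite{MT05}.
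In rank $r\geq 2$ each of these results constrains the exponents at one of
the two marked points.

We show that for $\gamma=1/p$ there are evaluations that need no constraint
on the weights, on the number of marked points, or on $\g$.
For a root $\alpha$ put $p_{\alpha}=2/(\alpha,\alpha)$, and let
\begin{equation}\label{Gdef}
\kappa=\sum_{\alpha>0}(p_{\alpha}-1)\alpha,\qquad
\sigma=\frac{\kappa}{2},\qquad
G(\la)=\prod_{\alpha>0}\prod_{j=1}^{p_{\alpha}-1}
\Gamma\Bigl((\la+\sigma,\alpha)+\frac{j}{p_{\alpha}}\Bigr).
\end{equation}
Between any two consecutive points of $z_1<\dots<z_n$ we place variables
whose roots add up to $\kappa$.
Our main result, Theorem~\ref{thmDA}, is
\begin{equation}\label{main}
\int\Phi(t;z,\la)\,\dup t
=C^{n-1}\,\frac{G(\la_1)\cdots G(\la_n)}
{G(\la_1+\dots+\la_n+(n-1)\kappa)}
\prod_{j<l}(z_l-z_j)^{(\la_j+\la_l+\kappa,\kappa)},
\end{equation}
where
\begin{equation}\label{Cdef}
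C=\prod_{\alpha>0}
\frac{(2\pi)^{m_{\alpha}-(p_{\alpha}-1)/2}}
{p_{\alpha}^{1/2}\,\Gamma(1/p_{\alpha})^{m_{\alpha}}},
\qquad m_{\alpha}=p_{\alpha}(\sigma,\alpha).
\end{equation}
As in \cite{TV03,Warnaar08} the integration is over a chain of simplices,
one for each ordering of the variables. The coefficients of this chain are
explicit real numbers, independent of $z$ and $\la$.
For $\g=\gsl_2$ the identity \eqref{main} is Forrester's.
For $n=2$ it is a Selberg integral with $2r$ free exponents.
In type $\mathrm{E}_8$ with $p=2$, for example, it has dimension $1240$ and
$16$ free parameters.

These integrals lie outside the Mukhin--Varchenko conjecture.
For two generic weights the dimension of the space of singular vectors is
Kostant's partition function at $\kappa$, and this exceeds one if $r\geq 2$.
The space that does have dimension one is the top degree of the positive part
of the small quantum group. This mechanism fixes the number of variables in
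each interval and needs a root of unity. We do not obtain an evaluation for
continuous $\gamma$, nor a $q$-analogue.

Our proof uses several known ideas.
Forrester \cite{Forrester09} treats $\gsl_2$ by analytic continuation in the
marked points, together with a cancellation of roots of unity, and
Section~\ref{secDA} follows the same plan. His constant is supplied by
\eqref{Selberg}, whereas in higher rank the two-point integral has itself to
be evaluated.
That the phases of contour integrals are governed by quantum groups is a main
theme of \cite{Varchenko95}, and was developed at roots of unity by Lentner
\cite{Lentner21}.
In physics, related dualities between type A Toda correlators were studied by
Gomis and Le Floch \cite{GL16}.

\subsection{Outline}
Section~\ref{secshuffle} fixes notation and recalls two facts about quantum
groups. In Section~\ref{sectau} we define the element $\tau$ of the quantum
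shuffle algebra that encodes our chain, and prove a trace formula for it.
In Section~\ref{secMorris} this formula is used to pass from the interval to
the unit circle. A symmetry visible on the circle then leads to the $\g$
Morris and Selberg integrals.
Section~\ref{secDA} contains the proof of \eqref{main} and some special cases.

\section{Quantum shuffles}\label{secshuffle}

\subsection{Preliminaries}\label{secprelim}
Let $\g$ be a complex simple Lie algebra with simple roots
$\alpha_1,\dots,\alpha_r\in\h^{\ast}$ and simple reflections $s_1,\dots,s_r$.
Fix an integer $p\geq 2$, and normalise the invariant bilinear form by
$(\alpha,\alpha)=2/p$ for long roots. Then $p_{\alpha}\in\{p,2p,3p\}$ and
$\alpha^{\vee}=p_{\alpha}\alpha$. We write $p_i$ for $p_{\alpha_i}$.
The weight $\sigma$ of \eqref{Gdef} is half the sum of the positive coroots
minus half the sum of the positive roots. Hence
\begin{equation}\label{sigma}
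(\sigma,\alpha_i)=1-1/p_i,\qquad (\sigma,\alpha_i^{\vee})=p_i-1,
\end{equation}
and the $m_{\alpha}=(\sigma,\alpha^{\vee})$ are positive integers.
We denote the height of $\kappa$ by $k$, and put
\[
e(x)=\exp(\pi\iup x).
\]

A word is a finite sequence $\ba=(a_1,\dots,a_m)$ of simple roots, called
letters. Its weight is $\abs{\ba}=a_1+\dots+a_m$, and its reversal is
$\bar{\ba}=(a_m,\dots,a_1)$.
If $\abs{\ba}=\beta$ then \eqref{sigma} gives
\begin{equation}\label{hdef}
m+\sum_{i<j}(a_i,a_j)=\tfrac{1}{2}(\beta,\beta)+(\sigma,\beta)=:h(\beta).
\end{equation}
In particular $h(\kappa)=(\kappa,\kappa)$.

We call $\la\in\h^{\ast}$ \emph{admissible} if $\Re(\la+\sigma,\alpha_i)>0$
for all $i$, and \emph{large} if all $(\la,\alpha_i)$ are sufficiently large
real numbers.

\begin{lemma}\label{lemconv}
Let the $z_l$ be distinct real numbers and the $\la_l$ admissible.
Then \eqref{master} is a locally integrable function of the real variables
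$t_i$.
\end{lemma}

\begin{proof}
A product of powers of affine forms is locally integrable if, for every
intersection of the corresponding hyperplanes, the codimension plus the sum of
the exponents of the hyperplanes containing it has positive real part.
Here such an intersection is a union of disjoint clusters of variables, and
the quantity in question is a sum over the clusters.
A cluster of weight $\beta$ at $z_l$ contributes
$(\la_l+\sigma,\beta)+\frac{1}{2}(\beta,\beta)$.
A cluster of $m\geq 2$ variables elsewhere contributes $h(\beta)-1$, which is
positive since $(\sigma,\beta)\geq m/2$.
\end{proof}

The lemma applies equally to variables on a circle. Our integrals are
therefore holomorphic in admissible weights, and it is enough to prove
identities between them for large weights.

We shall need to deform an arc along which some variables run in a prescribed
order. The deformation will be smooth and will fix the end points. The
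interior of the arc will stay embedded and avoid the other branch points,
except at the final moment, when it may fall onto the real axis.
For large weights such a deformation preserves the integral, provided the
initial and final integrals converge absolutely.
To see this, add $\epsilon$ to the exponent of each difference of two
integration variables. For large $\epsilon$ the integrand pulls back to a
closed $C^1$ form on $[0,1]\times(\text{simplex})$ that vanishes on the
lateral faces, so Stokes' theorem applies. Both integrals are holomorphic for
$\Re(\epsilon)>0$, and continuous at $\epsilon=0$ by dominated convergence.

\subsection{The shuffle algebra}
Let $\F$ be the complex vector space with the words as a basis.
For words $\ba$ and $\bc$ let $\ba\ast\bc$ be the sum of all shuffles of $\ba$
and $\bc$, each multiplied by
\[
\prod e\bigl(-(a_i,c_j)\bigr).
\]
The product is over those pairs for which the shuffle puts $c_j$ before $a_i$.
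This makes $\F$ an associative algebra, graded by weight, and the linear
extension of reversal is an anti-automorphism.
The deconcatenation map
\[
\Delta(a_1,\dots,a_m)=\sum_{i=0}^m(a_1,\dots,a_i)\otimes(a_{i+1},\dots,a_m)
\]
is an algebra homomorphism when $\F\otimes\F$ has the product
\begin{equation}\label{twist}
(u\otimes v)(u'\otimes v')=
e\bigl(-(\abs{v},\abs{u'})\bigr)\,(u\ast u')\otimes(v\ast v'),
\end{equation}
see \cite{Rosso98}.

Let $\B=\bigoplus_{\beta}\B_{\beta}$ be the subalgebra generated by the
letters. It is closed under reversal, and $\Delta\B\subseteq\B\otimes\B$.
It is the Nichols algebra of the braiding $q_{ij}=e(-(\alpha_i,\alpha_j))$,
that is, the positive part of the small quantum group.
Note that $q_{ii}$ has order $p_i$ and that $q_{ij}q_{ji}=q_{ii}^{A_{ij}}$,
where the Cartan integers $A_{ij}=(\alpha_i^{\vee},\alpha_j)$ satisfy
$0\leq -A_{ij}<p_i$ for $i\neq j$.
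By \cite[Theorem 1]{Heckenberger06} such an algebra has a restricted
Poincar\'e--Birkhoff--Witt basis with one generator, of weight $\alpha$ and
nilpotency order $p_{\alpha}$, for each positive root $\alpha$.
This gives the first fact that we need:
\begin{equation}\label{Hilbert}
\sum_{\beta}\dim(\B_{\beta})X^{\beta}=
\prod_{\alpha>0}\bigl(1+X^{\alpha}+\dots+X^{(p_{\alpha}-1)\alpha}\bigr).
\end{equation}
Thus $\dim\B_{\kappa}=1$, and $\B_{\beta}=0$ unless $\kappa-\beta$ is a
nonnegative combination of simple roots.

The second fact is the quantum Verma identity
\cite[Propositions 28.1.2 and 39.3.7]{Lusztig93}.
Let $\theta_1,\dots,\theta_r$ be the generators of Lusztig's algebra
$\mathbf{f}$ over $\mathbb{Q}(v)$, let $\nu$ be a dominant integral weight, and
let $s_{i_1}\cdots s_{i_N}$ be a reduced word for the longest element $w_0$ of
the Weyl group. Then the monomial in divided powers
\begin{equation}\label{Verma}
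\theta_{i_1}^{(m_1)}\cdots\theta_{i_N}^{(m_N)},\qquad
m_l=(s_{i_{l-1}}\cdots s_{i_1}\nu,\alpha_{i_l}^{\vee}),
\end{equation}
does not depend on the reduced word. (We have reversed the order of the
factors in \cite{Lusztig93}, using the anti-automorphism that fixes the
$\theta_i$.)

\section{The element $\tau$}\label{sectau}

\subsection{Definitions and results}\label{secDR}
Choose a reduced word $s_{i_1}\cdots s_{i_N}$ for $w_0$, and set
\[
\sigma_0=\sigma,\qquad
\sigma_l=s_{i_l}\sigma_{l-1}=\sigma_{l-1}-m_l\alpha_{i_l}.
\]
The roots $s_{i_1}\cdots s_{i_{l-1}}\alpha_{i_l}$ run through the positive
roots, so the pairs $(m_l,p_{i_l})$ are a rearrangement of the pairs
$(m_{\alpha},p_{\alpha})$. Since $\sigma_N=-\sigma$, the word
\[
\bb=(b_1,\dots,b_k)=\alpha_{i_1}^{m_1}\alpha_{i_2}^{m_2}\cdots\alpha_{i_N}^{m_N},
\]
made up of $N$ blocks of repeated letters, has weight $\kappa$.
For $1\leq i<j\leq k$ we write $i\sim j$ if positions $i$ and $j$ are in the
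same block, and $i\prec j$ otherwise.

\begin{definition}\label{deftau}
The element $\tau=\sum_{\ba}\tau(\ba)\,\ba$ of $\F$ is
\begin{equation}\label{taudef}
\tau=\sum_{w}e\Bigl(\tfrac{1}{2}\sum_{i\prec j}(b_i,b_j)\sgn(w_j-w_i)\Bigr)\,w\bb.
\end{equation}
The sum is over the permutations $w\in\mathfrak{S}_k$ that increase on each
block, and $w\bb$ is the word with $b_i$ in position $w_i$.
\end{definition}

Equivalently,
\begin{equation}\label{taushuffle}
\tau=e\Bigl(\tfrac{1}{2}\sum_{i\prec j}(b_i,b_j)\Bigr)\,
\alpha_{i_1}^{m_1}\ast\dots\ast\alpha_{i_N}^{m_N}.
\end{equation}
For $\gsl_2$ this is the single word $\alpha_1^{p-1}$.
For $\gsl_3$ and $p=2$ eight of the twelve terms in \eqref{taudef} cancel,
leaving
\begin{equation}\label{tausl3}
\tau=2(\alpha_1,\alpha_2,\alpha_1,\alpha_2)+2(\alpha_2,\alpha_1,\alpha_2,\alpha_1).
\end{equation}

The following three statements are proved in Section~\ref{secproofs}.

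\begin{lemma}\label{lemkill}
The element $\tau$ is independent of the reduced word, and $a\ast\tau=0$ for
every letter $a$.
\end{lemma}

The factors in \eqref{taushuffle} need not lie in $\B$, but their product does.
The same monomial is used to describe the top of the small quantum group in
work of Xi \cite{Xi96}.

\begin{lemma}\label{lemtop}
We have $\tau\in\B_{\kappa}$ and $\bar{\tau}=\tau$.
The coefficients $\tau(\ba)$ are real.
\end{lemma}

Our last statement is a braided form of Radford's trace formula for Hopf
algebras \cite{Radford94}.

\begin{proposition}[Trace formula]\label{proptrace}
Let $\sum_s u_s\otimes v_s$ be the component of $\Delta\tau$ of weight
$(\kappa-\beta,\beta)$. Then
\[
\sum_s\bar{u}_s\ast v_s=e\bigl(h(\beta)-(\beta,\kappa)\bigr)\dim(\B_{\beta})\,\tau.
\]
\end{proposition}

\subsection{Proofs of the results of Section~\ref{secDR}}\label{secproofs}

\begin{proof}[Proof of Lemma~\ref{lemkill}]
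Let $P=\max_i p_i$. In the definition of $\ast$ replace $e(-(a,c))$ by
$v^{-P(a,c)}$, with $v$ an indeterminate. Then $\theta_i\mapsto\alpha_i$ defines
a homomorphism from $\mathbf{f}$ to the shuffle algebra \cite{Rosso98}, and
\[
\theta_i^{(m)}\mapsto v^{-\binom{m}{2}P/p_i}\,\alpha_i^m.
\]
The coefficients of the image of \eqref{Verma} are thus Laurent polynomials in
$v$. Take $\nu=\sigma$ and $v=e(1/P)$. By \eqref{taushuffle} and \eqref{hdef}
this image, multiplied by $e((h(\kappa)-k)/2)$, is $\tau$.
So $\tau$ is independent of the reduced word.

Given $i$ we may therefore assume that $i_1=i$. Then $m_1=p_i-1$, and
\[
\alpha_i\ast\alpha_i^{p_i-1}=\sum_{j=0}^{p_i-1}e(-2j/p_i)\,\alpha_i^{p_i}=0.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemtop}]
We first show that
\begin{equation}\label{move}
(x\otimes 1)\,\Delta\tau=e(h(\beta))\,(1\otimes\bar{x})\,\Delta\tau
\qquad\text{for $x\in\B_{\beta}$}.
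\end{equation}
This is clear for $x=1$. Assume it for $x$, and let $a$ be a letter.
Applying $\Delta$ to $a\ast\tau=0$ gives
$(a\otimes 1)\Delta\tau=-(1\otimes a)\Delta\tau$. By \eqref{twist},
\begin{align*}
\bigl((x\ast a)\otimes 1\bigr)\Delta\tau
&=-e\bigl((a,\beta)\bigr)(1\otimes a)(x\otimes 1)\Delta\tau \\
&=e\bigl(1+(a,\beta)+h(\beta)\bigr)\bigl(1\otimes(a\ast\bar{x})\bigr)\Delta\tau.
\end{align*}
Since $h(\beta+a)=1+(a,\beta)+h(\beta)$, this is \eqref{move} for $x\ast a$.
Linearity gives the general case.

Now let $x$ span $\B_{\kappa}$, and take the component of weight
$(\kappa,\kappa)$ in \eqref{move}. As $h(\kappa)=(\kappa,\kappa)$, it reads
$x\otimes\tau=\tau\otimes\bar{x}$.
Hence $\tau$ is a multiple of $x$, and $\bar{\tau}=\tau$.
Finally, reversing a shuffle changes all the signs in \eqref{taudef}.
So $\tau(\bar{\ba})$ is the complex conjugate of $\tau(\ba)$, and the
coefficients are real.
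\end{proof}

\begin{proof}[Proof of Proposition~\ref{proptrace}]
By Lemma~\ref{lemtop} we may take the $v_s$ to be a basis of $\B_{\beta}$.
The component of weight $(\kappa,\beta)$ in \eqref{move} is
\[
\sum_s(x\ast u_s)\otimes v_s=e\bigl(h(\beta)-(\beta,\kappa)\bigr)\,\tau\otimes\bar{x}.
\]
The choice $x=\bar{v}_s$ shows that
$\bar{v}_s\ast u_s=e(h(\beta)-(\beta,\kappa))\,\tau$ for every $s$.
Reverse both sides and sum over $s$.
\end{proof}

\section{A Morris identity for $\g$}\label{secMorris}

For admissible $\la$ and $\mu$ let
\begin{equation}\label{Sdef}
S(\la,\mu)=\sum_{\ba}\tau(\ba)\Int_{0<t_1<\dots<t_k<1}\,
\prod_{i=1}^k t_i^{(\la,a_i)}(1-t_i)^{(\mu,a_i)}
\prod_{i<j}\abs{t_i-t_j}^{(a_i,a_j)}\,\dup t.
\end{equation}
Its counterpart on the unit circle is
\begin{multline}\label{Kdef}
K(\xi,\eta)=\sum_{\ba}\tau(\ba)\Int_{0<\phi_1<\dots<\phi_k<2\pi}\,
\prod_{i=1}^k(1-t_i^{-1})^{(\xi,a_i)}(1-t_i)^{(\eta,a_i)} \\
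\times\prod_{i<j}\abs{t_i-t_j}^{(a_i,a_j)}\,\dup\phi,
\end{multline}
where $t_i=\exp(\iup\phi_i)$ and the powers take their principal values.
For $t=\exp(\iup\phi)$ and $0<\phi<2\pi$,
\begin{equation}\label{flip}
(1-t^{-1})^x=(1-t)^x\exp\bigl(-\iup x(\phi-\pi)\bigr).
\end{equation}
Thus $K(\xi,\eta)$ converges, and is holomorphic, whenever $\xi+\eta$ is
admissible. Replacing $\phi_i$ by $2\pi-\phi_{k+1-i}$ and using
$\bar{\tau}=\tau$, we find
\begin{equation}\label{Ksym}
K(\xi,\eta)=K(\eta,\xi).
\end{equation}

The sum \eqref{Kdef} can be written as a single integral over the torus:
\begin{multline}\label{torus}
K(\xi,\eta)=\frac{1}{m_1!\cdots m_N!}\Int_{[0,2\pi]^k}\,
\prod_{i=1}^k(1-t_i^{-1})^{(\xi,b_i)}(1-t_i)^{(\eta,b_i)} \\
\times\prod_{i\sim j}\abs{t_i-t_j}^{(b_i,b_j)}
\prod_{i\prec j}\Bigl(1-\frac{t_i}{t_j}\Bigr)^{(b_i,b_j)}\,\dup\phi.
\end{multline}
Indeed,
\[
\arg(1-t_i/t_j)=\tfrac{1}{2}(\phi_i-\phi_j)+\tfrac{\pi}{2}\sgn(\phi_j-\phi_i).
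\]
The second term produces the phases in \eqref{taudef}.
The first term drops out, because for $i$ in block $l$ the total coefficient of
$\phi_i$ is
\[
\tfrac{1}{2}\bigl(\alpha_{i_l},(\sigma_l+\sigma)-(\sigma-\sigma_{l-1})\bigr)
=\tfrac{1}{2}(\alpha_{i_l},\sigma_l+\sigma_{l-1})=0.
\]

\begin{theorem}[$\g$ Morris and Selberg integrals]\label{thmMorris}
Let
\[
K_0=\prod_{\alpha>0}\frac{(2\pi)^{m_{\alpha}}\,\Gamma(1+m_{\alpha}/p_{\alpha})}
{m_{\alpha}!\,\Gamma(1+1/p_{\alpha})^{m_{\alpha}}}.
\]
If $\xi+\eta$ is admissible then
\begin{equation}\label{Morris}
K(\xi,\eta)=K_0\,\frac{G(0)G(\xi+\eta)}{G(\xi)G(\eta)}.
\end{equation}
If $\la$ and $\mu$ are admissible then
\begin{equation}\label{gSelberg}
S(\la,\mu)=C\,\frac{G(\la)G(\mu)}{G(\la+\mu+\kappa)}.
\end{equation}
\end{theorem}

The proof rests on two lemmas. The first is the case $\xi=0$ of \eqref{Morris},
and also shows that $\tau\neq 0$.

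\begin{lemma}\label{lemDyson}
For admissible $\eta$ we have $K(0,\eta)=K_0$.
\end{lemma}

\begin{proof}
Take $\eta$ large, and in \eqref{torus} add $\epsilon$ to the exponents of the
factors with $i\prec j$. For large $\epsilon$ we may expand these factors and
the $(1-t_i)^{(\eta,b_i)}$ in uniformly convergent binomial series.
The remaining factors are invariant under a rotation of any one block.
Hence only monomials of degree zero in every block contribute.
The variables of the first block occur to nonnegative powers only, so each
series involving them must contribute its constant term.
The same then holds for the second block, and so on.
What is left is a product of Dyson integrals \cite{FW08},
\[
\Int_{[0,2\pi]^m}\prod_{i<j}\abs{t_i-t_j}^{2\gamma}\,\dup\phi
=(2\pi)^m\frac{\Gamma(1+m\gamma)}{\Gamma(1+\gamma)^m},
\]
with $(m,\gamma)=(m_{\alpha},1/p_{\alpha})$. The value is therefore $K_0$.
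The modified integral is holomorphic for $\Re(\epsilon)>0$ and continuous at
$\epsilon=0$, which completes the proof.
\end{proof}

\begin{lemma}\label{lemloop}
Let $d=\sum_{\alpha>0}(p_{\alpha}-1)$. For admissible $\la$ and $\mu$,
\begin{equation}\label{KS}
K(-\la-\kappa,\la+\mu+\kappa)=\frac{(2\pi)^d\,S(\la,\mu)}{G(\la)G(-\la-\kappa)}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\la$ and $\mu$ large. We compute in two ways the contour integral
\[
L=\sum_{\ba}\tau(\ba)\int\prod_{i=1}^k t_i^{(\la,a_i)}(1-t_i)^{(\mu,a_i)}
\prod_{i<j}(t_j-t_i)^{(a_i,a_j)}\,\dup t
\]
over $t_i=\exp(\iup\phi_i)$ with $0<\phi_1<\dots<\phi_k<2\pi$.
The branches are fixed by
\[
\arg t_i=\phi_i,\qquad \arg(1-t_i)=\tfrac{1}{2}(\phi_i-\pi),\qquad
\arg(t_j-t_i)=\tfrac{1}{2}(\phi_i+\phi_j+\pi).
\]

First pass to the variables $\phi_i$. The factors $t_i^{(\la,a_i)}$,
$(t_j-t_i)^{(a_i,a_j)}$ and $\dup t$ together have the constant phase
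$e(h(\kappa)/2)$, and contain $\exp(\iup\phi_i)$ to the power
\[
(\la,a_i)+\tfrac{1}{2}(\kappa-a_i,a_i)+1=(\la+\kappa,a_i).
\]
By \eqref{flip} this gives
\begin{equation}\label{L1}
L=e\bigl((\la,\kappa)+\tfrac{3}{2}(\kappa,\kappa)\bigr)\,
K(-\la-\kappa,\la+\mu+\kappa).
\end{equation}

Next flatten the circle onto $[0,1]$ through the ellipses
\[
t=\tfrac{1}{2}(1-\delta)+\tfrac{1}{2}(1+\delta)\cos\phi+\iup\delta\sin\phi,
\qquad 1\geq\delta\geq 0.
\]
Each word $\ba$ is cut into an initial part $u$, whose variables run from $1$ to
$0$ above the interval, and a final part $v$, whose variables run from $0$ to
$1$ below it. Let $\abs{v}=\beta$ and $\abs{u}=\kappa-\beta$.

Within $u$ the $t_i$ have argument $0$ and the $t_j-t_i$ argument $\pi$.
Including the orientation, this gives the phase $e(h(\kappa-\beta))$.
Within $v$ all these arguments are $2\pi$, giving $e(2(\la,\beta)+2h(\beta))$.
For $i$ in $u$ and $j$ in $v$ the argument of $t_j-t_i$ is $2\pi$ if $t_i<t_j$,
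and $\pi$ otherwise. Reading the letters along $[0,1]$ from left to right, these
pairs therefore produce $e(2(\kappa-\beta,\beta))\,\bar{u}\ast v$.
Now apply Proposition~\ref{proptrace}. Since
\[
h(\kappa-\beta)+3h(\beta)+2(\kappa-\beta,\beta)-(\beta,\kappa)
=(\kappa,\kappa)+2(\sigma,\beta),
\]
we obtain
\[
L=e\bigl((\kappa,\kappa)\bigr)\,S(\la,\mu)
\sum_{\beta}\dim(\B_{\beta})\,e\bigl(2(\la+\sigma,\beta)\bigr).
\]

Put $x_{\alpha j}=(\la+\sigma,\alpha)+j/p_{\alpha}$ for $\alpha>0$ and
$1\leq j\leq p_{\alpha}-1$. By \eqref{Hilbert} the sum over $\beta$ is
\[
\prod_{\alpha,j}\bigl(1-e(2x_{\alpha j})\bigr)
=e\bigl((\la+\sigma,\kappa)\bigr)\prod_{\alpha,j}2\sin(\pi x_{\alpha j}).
\]
The phases now agree with \eqref{L1}. Moreover
$G(\la)=\prod\Gamma(x_{\alpha j})$ and
$G(-\la-\kappa)=\prod\Gamma(1-x_{\alpha j})$, so that \eqref{KS} follows from
Euler's reflection formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMorris}]
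Fix a real admissible $\mu$, and define a meromorphic function on $\h^{\ast}$ by
\[
F(\xi)=K(\xi,\mu-\xi)\,G(\xi)\,G(\mu-\xi).
\]
By \eqref{Ksym} we have $F(\xi)=F(\mu-\xi)$. By Lemma~\ref{lemloop},
\begin{equation}\label{FS}
F(-\la-\kappa)=(2\pi)^d\,S(\la,\mu)\,\frac{G(\la+\mu+\kappa)}{G(\la)}
\end{equation}
for admissible $\la$. We will show that $F$ is constant.

The function $K(\xi,\mu-\xi)$ is entire. So each component of the polar divisor
of $F$ is a polar hyperplane of $G(\xi)$ or of $G(\mu-\xi)$.
On a hyperplane of the first kind, $(\xi+\sigma,\alpha)$ is a negative constant
for some $\alpha>0$. Such a hyperplane meets the open set
\[
\{\xi:\ \Re(\xi+\sigma,\alpha_i)<0\text{ for all $i$}\},
\]
where $F$ is holomorphic by \eqref{FS}. It is therefore not a component.
The symmetry of $F$ excludes hyperplanes of the second kind. Thus $F$ is entire.

Let $\nu$ be real with all $(\nu,\alpha_i)>0$, and put $f(\zeta)=F(-\zeta\nu)$
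for $\zeta\in\mathbb{C}$. Choose $R$ sufficiently large.
For $\Re(\zeta)\geq R$ use \eqref{FS} with $\la=\zeta\nu-\kappa$.
In this half-plane $S(\la,\mu)$ is bounded, and Stirling's formula gives
\begin{equation}\label{Stirling}
\frac{G(\la+\mu+\kappa)}{G(\la)}=O\bigl(\abs{\zeta}^{(\mu+\kappa,\kappa)}\bigr).
\end{equation}
Since $f(\zeta)=F(\mu+\zeta\nu)$, the same argument with
$\la=-\zeta\nu-\mu-\kappa$ covers $\Re(\zeta)\leq -R$.
In the remaining strip \eqref{flip} shows that
\[
K(-\zeta\nu,\mu+\zeta\nu)=O\bigl(\exp(\pi(\nu,\kappa)\abs{\Im\zeta})\bigr).
\]
For $\abs{\Im\zeta}\geq 1$ in this strip, $G(-\zeta\nu)G(\mu+\zeta\nu)$ is
bounded by a polynomial in $\abs{\zeta}$ times
$\exp(-\pi(\nu,\kappa)\abs{\Im\zeta})$.
Hence $f$ has polynomial growth, and is a polynomial.

Now let $\zeta\to+\infty$ through real values, and substitute $t_i=1-x_i/\zeta$
in $S(\zeta\nu-\kappa,\mu)$. There is a $\delta>0$ such that
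$t_i^{(\zeta\nu-\kappa,a_i)}\leq\exp(-\delta x_i)$ for all large $\zeta$.
The other factors are homogeneous in $x$, and their product is locally
integrable by Lemma~\ref{lemconv}. Thus
\[
S(\zeta\nu-\kappa,\mu)=O\bigl(\zeta^{-(\mu,\kappa)-h(\kappa)}\bigr).
\]
As $h(\kappa)=(\kappa,\kappa)$, this exactly offsets \eqref{Stirling}.
The polynomial $f$ is bounded on a ray, and so is constant.
We conclude that $F(-\nu)=F(0)$ for all $\nu$ in an open real cone.
Therefore $F$ is constant, and by Lemma~\ref{lemDyson} its value is
$K_0G(0)G(\mu)$.

After analytic continuation in $\mu$ this is \eqref{Morris}.
By \eqref{FS} it also gives \eqref{gSelberg}, with the constant
$(2\pi)^{-d}K_0G(0)$. Gauss's multiplication formula yields
\[
G(0)=\prod_{\alpha>0}\prod_{j=1}^{p_{\alpha}-1}
\Gamma\Bigl(\frac{m_{\alpha}+j}{p_{\alpha}}\Bigr)
=\prod_{\alpha>0}\frac{(2\pi)^{(p_{\alpha}-1)/2}\,m_{\alpha}!}
{p_{\alpha}^{m_{\alpha}+1/2}\,\Gamma(1+m_{\alpha}/p_{\alpha})},
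\]
so this constant is \eqref{Cdef}.
\end{proof}

\section{$\g$ Dixon--Anderson integrals}\label{secDA}

We now give the precise meaning of the left-hand side of \eqref{main}.

\begin{definition}[$\g$ Dixon--Anderson integral]\label{defI}
Let $z_1<\dots<z_n$ be real and let $\la_1,\dots,\la_n$ be admissible. Then
\begin{equation}\label{Idef}
I_n(z;\la)=\sum_{\bc^{(1)},\dots,\bc^{(n-1)}}
\tau(\bc^{(1)})\cdots\tau(\bc^{(n-1)})\int_D\Phi_{\bc}(t;z,\la)\,\dup t.
\end{equation}
The sum is over words of weight $\kappa$, the word $\bc$ is their
concatenation, and $D$ is the domain
\[
z_1<t_1<\dots<t_k<z_2<t_{k+1}<\dots<t_{2k}<z_3<\dots<t_{(n-1)k}<z_n.
\]
In particular $I_1=1$.
\end{definition}

\begin{theorem}\label{thmDA}
For every simple Lie algebra $\g$, all integers $p\geq 2$ and $n\geq 1$, and all
admissible $\la_1,\dots,\la_n$,
\[
I_n(z;\la)=C^{n-1}\,\frac{G(\la_1)\cdots G(\la_n)}
{G(\la_1+\dots+\la_n+(n-1)\kappa)}
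\prod_{1\leq j<l\leq n}(z_l-z_j)^{(\la_j+\la_l+\kappa,\kappa)}.
\]
\end{theorem}

\begin{proof}
We may assume that all weights are large.
Add a marked point $w$ with large weight $\mu$.
For real $w\notin\{z_1,\dots,z_n\}$ let $I(w)$ be the integral \eqref{Idef} for
the resulting $n+1$ points, taken in increasing order. Put
\[
E_j=(\la_j+\mu+\kappa,\kappa),\qquad \Lambda=\la_1+\dots+\la_n+(n-1)\kappa.
\]
We will prove the recursion
\begin{equation}\label{rec}
I(w)=I_n(z;\la)\,S(\Lambda,\mu)\prod_{j=1}^n\abs{w-z_j}^{E_j}.
\end{equation}
The theorem follows from this and \eqref{gSelberg} by induction on $n$.

\medskip

\noindent\emph{Step 1: moving $w$ into the upper half-plane.}
For $\Im(w)\geq 0$ and $w\neq z_n$ let $\mathcal{C}_w$ be the hyperbolic geodesic
of the upper half-plane from $z_n$ to $w$. Parametrise it by $x\in[0,1]$, in
proportion to Euclidean arc length.
Define $J(w)$ by inserting in the integrand of \eqref{Idef} the factor
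\begin{multline}\label{insert}
\prod_j(w-t_j)^{(\mu,c_j)}\sum_{\ba}\tau(\ba)\int
\prod_{1\leq i<i'\leq k}(y_{i'}-y_i)^{(a_i,a_{i'})} \\
\times\prod_{i=1}^k\biggl((w-y_i)^{(\mu,a_i)}
\prod_{l=1}^n(y_i-z_l)^{(\la_l,a_i)}\prod_j(y_i-t_j)^{(a_i,c_j)}\biggr)\dup y,
\end{multline}
where $y_1,\dots,y_k$ run in this order along $\mathcal{C}_w$.
All arguments are taken in $(-\pi/2,3\pi/2)$.

The arc $\mathcal{C}_w$ is a vertical segment or at most a semicircle.
So $\abs{y_i-y_{i'}}$ is comparable to $\abs{w-z_n}\abs{x_i-x_{i'}}$, uniformly
in $w$, and
\[
\abs{y_i-t_j}\geq\Im(y_i)\geq 2^{-1/2}\min\{\abs{y_i-z_n},\abs{w-y_i}\}.
\]
Since $\la_n$ and $\mu$ are large, the negative powers of $y_i-t_j$ are absorbed
by the powers of $y_i-z_n$ and $w-y_i$.
By Lemma~\ref{lemconv} and dominated convergence, $J(w)$ is continuous and is
bounded by a polynomial in $\abs{w}$.

Deform $\mathcal{C}_w$ to the segment $y=z_n+x(w-z_n)$ by taking convex
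combinations of the two parametrisations. The real part of $y$ stays strictly
monotone in $x$, unless both arcs are the same vertical segment. So no argument
leaves its range, and by Section~\ref{secprelim} the value of $J(w)$ is unchanged.
In this form $J(w)$ is visibly holomorphic for $\Im(w)>0$.

\medskip

\noindent\emph{Step 2: the boundary values.}
Set $z_0=-\infty$ and $z_{n+1}=+\infty$. We claim that
\begin{equation}\label{boundary}
J(w)=e(E_{l+1}+\dots+E_n)\,I(w)\qquad\text{for $z_l<w<z_{l+1}$}.
\end{equation}
After the above deformation all the variables are real, and each negative
difference in \eqref{insert} has argument $\pi$.
For $l=n$ there are no negative differences, and the claim is immediate.

Let $l<n$. The $n+1$ marked points bound $n$ finite intervals, which we call gaps.
The word carried by the $y_i$ is cut into pieces, one for each gap between $w$
and $z_n$. Read from left to right, each piece appears reversed.
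If $l\geq 1$, the word $\bc^{(l)}$ is also cut in two at $w$.
Fix the weights of all these pieces. The phase of the integrand is then constant,
apart from a factor $e((a_i,c_j))$ for each pair $y_i<t_j$ lying in the same gap.
Up to a constant, these factors combine the two words in a gap into their product
under $\ast$.

Now $\tau\in\B$, and $\B$ is closed under deconcatenation, reversal and $\ast$.
The coefficients of the real simplices therefore form an element of
\[
\B_{\beta_1}\otimes\dots\otimes\B_{\beta_n},\qquad \beta_1+\dots+\beta_n=n\kappa,
\]
where $\beta_j$ is the total weight in the $j$th gap.
By \eqref{Hilbert} this space is zero unless every $\beta_j$ equals $\kappa$.

The gaps to the right of $z_{l+1}$ already receive weight $\kappa$ from the $t_j$,
so all the $y_i$ must lie in $(w,z_{l+1})$.
If $l\geq 1$, all the variables of $\bc^{(l)}$ must then lie in $(z_l,w)$.
Since $\bar{\tau}=\tau$, what survives is $I(w)$ multiplied by a phase.
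There are $n-1-l$ gaps of variables $t_j$ to the right of $w$. Through the factors
$w-t_j$ and $y_i-t_j$, each contributes $e((\mu+\kappa,\kappa))$.
The factors $w-y_i$ contribute $e((\mu,\kappa))$.
The factors $y_{i'}-y_i$ and the orientation contribute $e(h(\kappa))$.
For each $j>l$ the factors $y_i-z_j$ contribute $e((\la_j,\kappa))$.
The total exponent is
\[
(n-l)(\mu+\kappa,\kappa)+\sum_{j>l}(\la_j,\kappa)=E_{l+1}+\dots+E_n,
\]
which proves \eqref{boundary}.

\medskip

\noindent\emph{Step 3: a rational function without poles.}
Let
\[
\Psi(w)=J(w)\prod_{j=1}^n(w-z_j)^{-E_j}.
\]
By \eqref{boundary} its value on the real axis is
$I(w)\prod_j\abs{w-z_j}^{-E_j}$, which is real by Lemma~\ref{lemtop}.
Schwarz reflection extends $\Psi$ to a holomorphic function on
$\mathbb{C}\setminus\{z_1,\dots,z_n\}$.
The polynomial bound on $J$ shows that $\Psi$ is rational.

Let $w\to z_j$ along the real axis, so that one gap shrinks.
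Of two variables in different gaps, at least one is outside the shrinking gap.
The distance between them is at least the distance from that variable to the
nearer end of its own gap. Hence the negative powers between different gaps are
absorbed by the large exponents of the variables outside the shrinking gap.
Rescaling the variables inside it then gives
\[
I(w)=O\bigl(\abs{w-z_j}^{(\la_j+\mu,\kappa)+h(\kappa)}\bigr)
=O\bigl(\abs{w-z_j}^{E_j}\bigr).
\]
So $\Psi$ has no pole at $z_j$, and is a polynomial.

Finally let $w\to+\infty$, with $y_i=z_n+x_i(w-z_n)$.
We have $y_i-t_j\sim wx_i$, $y_i-z_l\sim wx_i$ and $w-t_j\sim w$.
Dominated convergence applies, since $y_i-t_j\geq y_i-z_n$ and $\la_n$ is large.
The exponent of $x_i$ in the limit is $(\Lambda,a_i)$, and the total power of
$w$ is
\[
(n-1)(\mu,\kappa)+(\Lambda+\mu,\kappa)+h(\kappa)=E_1+\dots+E_n.
\]
Thus $\Psi(w)\to I_n(z;\la)S(\Lambda,\mu)$.
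The polynomial $\Psi$ must equal this constant, and \eqref{rec} follows.
\end{proof}

We close with some special cases.
For $\g=\gsl_2$ put $a_l=(\la_l,\alpha_1)+1$. Then
$G(\la_l)=\prod_{j=0}^{p-2}\Gamma(a_l+j/p)$, and the exponent of $z_l-z_j$ is
$(p-1)(a_j+a_l-2/p)$. This is Forrester's integral
\cite[Theorem 1]{Forrester09}, and for $p=2$ it is \eqref{DA}.

For $\g=\gsl_3$ and $p=2$ we have $C=2\sqrt{\pi}$, and by \eqref{tausl3} the two
kinds of variable simply interlace in each gap. With two marked points this gives
the following.

\begin{corollary}\label{corsl3}
Let $\mathcal{D}$ be the union of the simplices $0<x_1<y_1<x_2<y_2<1$ and
$0<y_1<x_1<y_2<x_2<1$.
If $a_1,a_2,b_1,b_2$ have real part greater than $1/2$, then
\begin{multline*}
\int_{\mathcal{D}}\,
\frac{(x_2-x_1)(y_2-y_1)}{\prod_{i,j=1}^2\abs{x_i-y_j}^{1/2}}
\prod_{i=1}^2 x_i^{a_1-1}(1-x_i)^{b_1-1}y_i^{a_2-1}(1-y_i)^{b_2-1}\,
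\dup x\,\dup y \\
=\sqrt{\pi}\;\frac{\Gamma(a_1)\Gamma(b_1)}{\Gamma(a_1+b_1)}\,
\frac{\Gamma(a_2)\Gamma(b_2)}{\Gamma(a_2+b_2)}\,
\frac{\Gamma(a_1+a_2-\frac{1}{2})\Gamma(b_1+b_2-\frac{1}{2})}
{\Gamma(a_1+a_2+b_1+b_2-\frac{1}{2})}.
\end{multline*}
\end{corollary}

When all four parameters equal $1$ the right-hand side is $2\pi/15$.
This value can be checked directly: with the three consecutive differences as
variables, the left-hand side reduces to Dirichlet integrals.

Lastly, take $\mu=\zeta\nu$ in \eqref{gSelberg}, replace $t_i$ by $t_i/\zeta$, and
let $\zeta\to+\infty$. Dominated convergence and Stirling's formula give an
exponential integral, again with $2r$ free parameters.

\begin{corollary}[$\g$ exponential Selberg integral]
Let $\la$ be admissible, and let $\nu$ be real with all $(\nu,\alpha_i)>0$. Then
\begin{multline*}
\sum_{\ba}\tau(\ba)\Int_{0<t_1<\dots<t_k}\,
\prod_{i=1}^k t_i^{(\la,a_i)}\exp\bigl(-(\nu,a_i)t_i\bigr)
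\prod_{i<j}\abs{t_i-t_j}^{(a_i,a_j)}\,\dup t \\
=C\,G(\la)\prod_{\alpha>0}(\nu,\alpha)^{-(p_{\alpha}-1)(\la+\kappa,\alpha)}.
\end{multline*}
\end{corollary}

\begin{thebibliography}{99}

\bibitem{ARW21}
S. P. Albion, E. M. Rains and S. O. Warnaar,
\textit{AFLT-type Selberg integrals},
Comm. Math. Phys. \textbf{388} (2021), 735--791.

\bibitem{Anderson91}
G. W. Anderson,
\textit{A short proof of Selberg's generalized beta formula},
Forum Math. \textbf{3} (1991), 415--417.

\bibitem{Dixon05}
A. L. Dixon,
\textit{Generalization of Legendre's formula $KE'-(K-E)K'=\frac{1}{2}\pi$},
Proc. London Math. Soc. (2) \textbf{3} (1905), 206--224.

\bibitem{Forrester09}
P. J. Forrester,
\textit{A random matrix decimation procedure relating $\beta=2/(r+1)$ to
$\beta=2(r+1)$},
Comm. Math. Phys. \textbf{285} (2009), 653--672.

\bibitem{FW08}
P. J. Forrester and S. O. Warnaar,
\textit{The importance of the Selberg integral},
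Bull. Amer. Math. Soc. \textbf{45} (2008), 489--534.

\bibitem{GL16}
J. Gomis and B. Le Floch,
\textit{M2-brane surface operators and gauge theory dualities in Toda},
J. High Energy Phys. (2016), no. 4, 183.

\bibitem{Heckenberger06}
I. Heckenberger,
\textit{The Weyl groupoid of a Nichols algebra of diagonal type},
Invent. Math. \textbf{164} (2006), 175--188.

\bibitem{Lentner21}
S. D. Lentner,
\textit{Quantum groups and Nichols algebras acting on conformal field theories},
Adv. Math. \textbf{378} (2021), 107517.

\bibitem{Lusztig93}
G. Lusztig,
\textit{Introduction to quantum groups},
Progress in Mathematics, Vol.~110,
(Birkh\"auser, Boston, MA, 1993).

\bibitem{MT05}
K. Mimachi and T. Takamuki,
\textit{A generalization of the beta integral arising from the
Knizhnik--Zamolodchikov equation for the vector representations of types
$B_n$, $C_n$ and $D_n$},
Kyushu J. Math. \textbf{59} (2005), 117--126.

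\bibitem{MV00}
E. Mukhin and A. Varchenko,
\textit{Remarks on critical points of phase functions and norms of Bethe vectors},
Adv. Stud. Pure Math. \textbf{27} (2000), 239--246.

\bibitem{Radford94}
D. E. Radford,
\textit{The trace function and Hopf algebras},
J. Algebra \textbf{163} (1994), 583--622.

\bibitem{Rosso98}
M. Rosso,
\textit{Quantum groups and quantum shuffles},
Invent. Math. \textbf{133} (1998), 399--416.

\bibitem{Selberg44}
A. Selberg,
\textit{Bemerkninger om et multipelt integral},
Norsk Mat. Tidsskr. \textbf{26} (1944), 71--78.

\bibitem{TV03}
V. Tarasov and A. Varchenko,
\textit{Selberg-type integrals associated with $\gsl_3$},
Lett. Math. Phys. \textbf{65} (2003), 173--185.

\bibitem{Varchenko95}
A. Varchenko,
\textit{Multidimensional hypergeometric functions and representation theory of
Lie algebras and quantum groups},
(World Scientific, River Edge, NJ, 1995).

\bibitem{Warnaar08}
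S. O. Warnaar,
\textit{Bisymmetric functions, Macdonald polynomials and $\gsl_3$ basic
hypergeometric series},
Compos. Math. \textbf{144} (2008), 271--303.

\bibitem{Warnaar09}
S. O. Warnaar,
\textit{A Selberg integral for the Lie algebra $A_n$},
Acta Math. \textbf{203} (2009), 269--304.

\bibitem{Warnaar10}
S. O. Warnaar,
\textit{The $\gsl_3$ Selberg integral},
Adv. Math. \textbf{224} (2010), 499--524.

\bibitem{Xi96}
N. Xi,
\textit{Irreducible modules of quantized enveloping algebras at roots of $1$},
Publ. Res. Inst. Math. Sci. \textbf{32} (1996), 235--276.

\end{thebibliography}

\end{document}
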